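\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pfaff}{\mathop{\mathrm{pfaff}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Off-diagonal Ising correlations and Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Ising model, form factor, pfaffian, elliptic function, Painlev\'e VI, Fredholm determinant, Toeplitz determinant}
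\subjclass{Primary: 82B20, Secondary: 15A15, 33E05, 34M55}

\begin{abstract}
We prove that the correlations $C(M,N)$, $0\leq M\leq N$, of the square lattice Ising model with anisotropy $\nu=-k$ satisfy the four Painlev\'e~VI equations found experimentally by Boukraa, Maillard and McCoy. The equations hold, more generally, for the $\la$-extended correlations. We also express all these correlations through one family of Fredholm determinants, which are again Painlev\'e~VI tau functions.
\end{abstract}

\maketitle

\section{Introduction}

A long-standing question about the square lattice Ising model is which nonlinear differential equations govern its spin correlations. We write $C(M,N)$ for the expected product of two spins that are $M$ vertical and $N$ horizontal steps apart, using $C^-$ below and $C^+$ above the critical temperature. If $J_h$ and $J_v$ are the dimensionless couplings, we put $s_h=\sinh 2J_h$, $s_v=\sinh 2J_v$ and
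$$k=\min\left(s_hs_v,\frac1{s_hs_v}\right)<1,\qquad t=k^2,\qquad \nu=\frac{s_h}{s_v}.$$
In the two phases, let
\begin{equation}\label{sd}
\sigma=t(t-1)\frac{d}{dt}\log C^--\frac t4,\qquad
\sigma=t(t-1)\frac{d}{dt}\log C^+-\frac 14,
\end{equation}
respectively. We abbreviate
\begin{equation}\label{xyz}
X=t\sigma'-\sigma,\qquad Y=(t-1)\sigma'-\sigma,\qquad Z=\sigma',
\end{equation}
so that $Y=X-Z$.

The basic result is due to Jimbo and Miwa \cite{jm1}. The diagonal correlation $C(N,N)$ does not depend on $\nu$, and in both phases it satisfies the sigma form of Painlev\'e~VI,
\begin{equation}\label{jm}
\bigl(t(t-1)\sigma''\bigr)^2+4XYZ=N^2Y^2+XZ.
\end{equation}

Forty years later, Boukraa, Maillard and McCoy \cite{bmm} discovered that \eqref{jm} appears to extend to all $0\leq M\leq N$, provided that the anisotropy is continued analytically to $\nu=-k$. If $M+N$ is odd, then $C^+$ vanishes there, and in \eqref{sd} it is replaced by
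$$\widetilde C(M,N)=\lim_{\nu\rightarrow-k}(1+\nu/k)^{-1/2}\,C^+(M,N).$$
With $d=(N^2-M^2)/4$ and
$$\mathcal L=\bigl(t(t-1)\sigma''\bigr)^2+4XYZ-M^2XY+N^2YZ,$$
the equations of \cite[\S 3]{bmm} take the form
\begin{subequations}\label{b}
\begin{align}
\label{b0}\mathcal L&=0, &&C^-,\ M+N\text{ odd},\\
\label{b1}\mathcal L&=XZ, &&C^-,\ M+N\text{ even},\\
\label{b2}\mathcal L&=(X+d)(Z+d), &&C^+,\ M+N\text{ even},\\
\label{b3}\mathcal L&=(X+d)(Z+d)+XZ-\frac Y4-\frac{M^2+N^2-1}8, &&\widetilde C,\ M+N\text{ odd}.
\end{align}
\end{subequations}

These equations were obtained by running a guessing program on series expansions for many values of $M$ and $N$. By comparing them with results of Forrester and Witte \cite{fw}, the same authors were led to Toeplitz determinant formulas. They also noticed that $C^-(M,N)$ splits into two factors when $M+N$ is odd, and into four if moreover $M=0$. Together with Cosgrove \cite{bcmm}, they found that the factors are again governed by Painlev\'e~VI. As far as we know, \eqref{b} has not been proved for general $M$ and $N$.

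In this paper we prove all four equations, see Theorem~\ref{mt}. We do so for the $\la$-\emph{extended correlations}, in which the terms of the form factor expansion are weighted by powers of a free parameter. On the diagonal, the link between these extensions and \eqref{jm} was observed in \cite{bh} and studied further in \cite{mg,wf}.

The $n$-particle form factor is an integral of the square of an elliptic pfaffian. When $\nu=-k$, the weight in this integral is either even or odd. If the pfaffian is decomposed according to its parity in each variable, then every component is a Cauchy determinant, and almost all cross terms integrate to zero. This gives Proposition~\ref{cp}, whose diagonal case is the expansion of Lyberg and McCoy \cite{lm}. The resulting series are tau functions of a Fuchsian system with four singular points. That step uses standard isomonodromy arguments, cf.\ \cite{bd,hi,jm2}, but we give the details since the exact parameters matter.

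In \S\ref{fs}, we show that all four families are bilinear expressions in a single family of Fredholm determinants, Theorem~\ref{ft}. One of these formulas is the two-factor splitting mentioned above; the other two seem to be new off the diagonal. The Painlev\'e equations for the two and four factors are proved in Theorem~\ref{fpt} and Corollary~\ref{ffc}. The Toeplitz formulas are derived in the Appendix.

We stress that $\nu=-k$ corresponds to complex couplings. We make no claim about other anisotropies, nor about the range $M>N$, where the equations are expected to be more complicated \cite{bmm}.

\section{Preliminaries}

\subsection{Determinants}

Let $\Delta(x)=\prod_{i<j}(x_i-x_j)$. For $x=(x_1,\dots,x_p)$ and $y=(y_1,\dots,y_r)$, we write
$$D(x;y)=\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(1-tx_iy_j)}.$$
When $p=r$, Cauchy's determinant reads
\begin{equation}\label{cd}
\det_{1\leq i,j\leq r}\left(\frac1{1-tx_iy_j}\right)=t^{\binom r2}D(x;y).
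\end{equation}

If an operator $T$ has kernel $\int g(x,y)h(x',y)\,d\mu_2(y)$ with respect to a measure $\mu_1$, then Fredholm's series and Andr\'eief's identity give
\begin{equation}\label{an}
\det(1+T)=\sum_{r=0}^\infty\frac1{r!^2}\int\det_{i,j}\bigl(g(x_i,y_j)\bigr)\det_{i,j}\bigl(h(x_i,y_j)\bigr)\prod_{i=1}^rd\mu_1(x_i)\,d\mu_2(y_i).
\end{equation}
We use this only for bounded kernels and finite complex measures.

\subsection{Elliptic functions}

Jacobi's elliptic functions will have modulus $k$, complementary modulus $k'=\sqrt{1-t}$ and quarter periods $K$, $K'$. We need the addition formulas
\begin{subequations}
\begin{align}
\label{sa}\sn(u-v)&=\frac{\sn u\cn v\dn v-\sn v\cn u\dn u}{1-t\sn^2u\sn^2v},\\
\label{da}\dn(u-v)&=\frac{\dn u\dn v+t\sn u\cn u\sn v\cn v}{1-t\sn^2u\sn^2v}.
\end{align}
\end{subequations}

Let
$$P=P(u_1,\dots,u_n)=\prod_{1\leq i<j\leq n}\sn(u_i-u_j).$$
For $n=2r$, this product is a pfaffian:
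\begin{equation}\label{pf}
\pfaff_{1\leq i,j\leq 2r}\bigl(\sn(u_i-u_j)\bigr)=k^{r(r-1)}P.
\end{equation}
In the context of the Ising model, \eqref{pf} goes back to Palmer and Tracy \cite{pt}. After Jacobi's imaginary transformation, it is the even case of \cite[Lemma~3.1]{r}.

The following companion identity is also known, cf.\ \cite{y}.

\begin{lemma}\label{dl}
For all $n$,
$$\det_{1\leq i,j\leq n}\bigl(\dn(u_i-u_j)\bigr)=k^{\lfloor n^2/2\rfloor}P^2.$$
\end{lemma}

\begin{proof}
In terms of Jacobi's odd theta function $\mathrm H$, Frobenius' determinant \cite{f} states that
$$\det_{i,j}\left(\frac{\mathrm H(z+u_i-v_j)}{\mathrm H(z)\mathrm H(u_i-v_j)}\right)=\frac{\mathrm H\bigl(z+\sum_j(u_j-v_j)\bigr)\prod_{i<j}\mathrm H(u_i-u_j)\mathrm H(v_j-v_i)}{\mathrm H(z)\prod_{i,j}\mathrm H(u_i-v_j)}.$$
The case $z=K$, $v_j=u_j-iK'$ shows that our determinant equals $c_nP^2$, with $c_n$ independent of the $u_j$. As $u\rightarrow iK'$, we have $\dn u\sim-i/(u-iK')$, while $\sn(u+iK')=1/(k\sn u)$ for all $u$. Comparing the double poles at $u_1=u_2+iK'$ therefore gives $c_n=k^{2n-2}c_{n-2}$. Since $c_0=c_1=1$, the lemma follows.
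\end{proof}

\subsection{Form factors}

The only fact about the Ising model that we use is the form factor expansion
\begin{multline}\label{ff}
C^\pm(M,N)=\bigl|1-(s_hs_v)^{-2}\bigr|^{1/4}\sum_n\frac{\nu^{-n^2/2}}{n!}\\
\times\int_{[-\pi,\pi]^n}\prod_{i<j}\frac{\sin^2\frac12(\theta_i-\theta_j)}{\sinh^2\frac12(\omega_i+\omega_j)}\prod_{j=1}^n\frac{e^{iM\theta_j-N\omega_j}\,d\theta_j}{2\pi\sinh\omega_j}.
\end{multline}
Here, $n\geq0$ is even for $C^-$ and odd for $C^+$, and $\omega_j=\omega(\theta_j)>0$ is defined by
\begin{equation}\label{dr}
s_h\cosh\omega+s_v\cos\theta=\cosh2J_h\cosh2J_v.
\end{equation}
The expansion originates with Wu, McCoy, Tracy and Barouch \cite{wmtb}. For the product form of the integrand, see \cite{il,ongp,pt,y}.

We recall how \eqref{ff} is uniformized. Define $\delta\in(0,iK')$ by
\begin{equation}\label{nd}
\nu=-k\sn^2\delta,
\end{equation}
so that $\cn\delta=\sqrt{1+\nu/k}$ and $\dn\delta=\sqrt{1+\nu k}$. In both phases, $s_v\cn\delta\dn\delta$ is the right-hand side of \eqref{dr}. For real $u$, put $A=\sn(u+\delta/2)$, $B=\sn(u-\delta/2)$ and
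$$e^{i\theta}=A/B,\qquad e^{-\omega}=kAB.$$
Then, \eqref{dr} is the standard identity
$$A^2+B^2-2AB\cn\delta\dn\delta=(1+tA^2B^2)\sn^2\delta.$$
By \eqref{sa}, $d\theta=-2\sqrt{k\nu}\,\sinh\omega\,du$, and $e^{i\theta}$ goes once around the circle as $u$ goes from $-K$ to $K$. Moreover,
$$\frac{A_1B_2-A_2B_1}{1-tA_1B_1A_2B_2}=-\sn\delta\,\sn(u_1-u_2),$$
since the two sides have the same periods, zeros and poles as functions of $u_1$, and agree at $u_1=\delta/2$. Hence, the quotient of squares in \eqref{ff} equals $k\nu\sn^2(u_i-u_j)$.

From now on, $0\leq M\leq N$, and we write
$$S=N+M,\qquad L=N-M.$$
We have seen that \eqref{ff} is the case $\la=1$ of
\begin{equation}\label{le}
C^-=(1-t)^{1/4}\sum_{r=0}^\infty\la^{2r}f_{2r},\qquad
C^+=(1-t)^{1/4}\sum_{r=0}^\infty\la^{2r}f_{2r+1},
\end{equation}
where
$$f_n=\frac{k^{\lfloor n^2/2\rfloor}}{\pi^nn!}\int_{[-K,K]^n}P^2\prod_{j=1}^nw(u_j)\,du_j,\qquad w(u)=k^NA^SB^L.$$
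For general $\la\in\mathbb C$, \eqref{le} defines the $\la$-extended correlations. We keep the notation $C^\pm$ and $\widetilde C$ for them. By Lemma~\ref{dl},
\begin{equation}\label{fd}
C^-+\la C^+=(1-t)^{1/4}\det(1+\la\mathcal K),
\end{equation}
where $\mathcal K$ is the operator on $[-K,K]$ with kernel $\dn(u-v)w(v)/\pi$.

\subsection{The point $\nu=-k$}\label{ps}

Since $S,L\geq0$, Lemma~\ref{dl} and Hadamard's inequality show that the series \eqref{le} are holomorphic for $|\operatorname{Im}\delta|<2K'$. Replacing each $u_j$ by $-u_j$, we see that they are even in $\delta$. By \eqref{nd}, continuing $\nu$ along the real axis from positive values to $-k$ thus amounts to moving $\delta$ first to $0$ and then along the real axis to $K$.

For real $\delta$, we may use evenness and translate the integration variables to replace $w$ by $k^N\sn^Su\,\sn^L(u+\delta)$. At $\delta=K$, this gives
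\begin{equation}\label{w}
w(u)=k^N\sn^Su\,\cd^Lu,\qquad \frac{\partial w}{\partial\delta}=-Lk'^2\frac{\sn u}{\cn u\dn u}\,w(u).
\end{equation}
In particular, $w(-u)=(-1)^{M+N}w(u)$. If $M+N$ is odd, it follows that $C^+=0$. Since $\cn'K=-k'$, we then have
\begin{equation}\label{ct}
\widetilde C=L(1-t)^{3/4}\sum_{n\text{ odd}}\frac{\la^{n-1}k^{\lfloor n^2/2\rfloor}}{\pi^nn!}\int_{[-K,K]^n}P^2\sum_{i=1}^n\frac{\sn u_i}{\cn u_i\dn u_i}\prod_{j=1}^nw(u_j)\,du_j.
\end{equation}
In the rest of the paper, $\nu=-k$.

\section{From pfaffians to Cauchy determinants}

We first split $P$ into terms of definite parity. Write
$$a_i=\sn u_i,\qquad b_i=\cn u_i\dn u_i,\qquad x_i=a_i^2.$$
For $I\subseteq\{1,\dots,n\}$ with complement $J$, let $D_I=D\bigl((x_i)_{i\in I};(x_j)_{j\in J}\bigr)$ and
$$\sgn(I)=(-1)^{|\{(i,j)\in I\times J;\ i>j\}|}.$$

\begin{lemma}\label{el}
If $n=2r$, then
\begin{subequations}\label{e}
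\begin{equation}\label{e1}
P=(-1)^{\binom r2}\sum_{|I|=r}\sgn(I)D_I\prod_{i\in I}a_i\prod_{j\in J}b_j.
\end{equation}
If $n=2r+1$, then
\begin{align}
\label{e2}P&=(-1)^{\binom{r+1}2}\sum_{|I|=r+1}\sgn(I)D_I\prod_{j\in J}a_jb_j,\\
\label{e3}P\sum_{i=1}^n\frac{a_i}{b_i}&=(-1)^{\binom r2}\sum_{|I|=r+1}\sgn(I)D_I\prod_{i\in I}\frac{a_i}{b_i}\prod_{j\in J}b_j^2.
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Any matrix $(m_{ij})$ satisfies
$$\pfaff_{1\leq i,j\leq2r}(m_{ij}-m_{ji})=(-1)^{\binom r2}\sum_{|I|=r}\sgn(I)\det_{i\in I,\,j\in J}(m_{ij}),$$
as is seen by expanding the pfaffian as in \cite[Lemma~5.2]{r} and grouping the terms by the set of first indices. By \eqref{sa}, this applies to \eqref{pf} with $m_{ij}=a_ib_j/(1-tx_ix_j)$. Evaluating the minors by \eqref{cd} gives \eqref{e1}.

Now let $n=2r+1$, and apply \eqref{e1} to $u_1,\dots,u_n,v$. The terms where the last index lies in $I$ add up to $\sn v\,R(\sn^2v)$, where $R$ is rational and regular on $[0,1]$. Thus,
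\begin{multline*}
P\prod_{i=1}^n\sn(u_i-v)=\sn v\,R(\sn^2v)\\
+(-1)^{\binom{r+1}2}\cn v\dn v\sum_{|I|=r+1}\sgn(I)D_I\prod_{i\in I}\frac{a_i}{1-tx_i\sn^2v}\prod_{j\in J}b_j(x_j-\sn^2v).
\end{multline*}
The case $v=0$ is \eqref{e2}. Next, we differentiate at $v=K$. There, $\sn v$ is stationary, whereas $\cn v\dn v$ vanishes and has derivative $-k'^2$. The derivative of the left-hand side is $-k'^2P\prod_i\cd u_i\sum_ia_i/b_i$. Dividing by $-k'^2\prod_i\cd u_i$ yields \eqref{e3}.
\end{proof}

In \eqref{e1} and \eqref{e3}, the term labelled by $I$ is odd in the variables indexed by $I$ and even in the others. In \eqref{e2}, it is the other way around. When $w$ is even, only the part of the integrand that is even in every variable contributes to $f_n$. For $P^2$, this part is
\begin{equation}\label{ev}
\sum_{|I|=r}D_I^2\prod_{i\in I}a_i^2\prod_{j\in J}b_j^2\qquad\text{or}\qquad\sum_{|I|=r+1}D_I^2\prod_{j\in J}a_j^2b_j^2,
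\end{equation}
according as $n=2r$ or $n=2r+1$. When $w$ is odd, we need the part that is odd in every variable. For $P^2$ with $n=2r$, and for $P^2\sum_ia_i/b_i$ with $n=2r+1$, it equals
\begin{equation}\label{od}
(-1)^r\sum_{|I|=r}D_I^2\prod_{i=1}^na_ib_i\qquad\text{and}\qquad(-1)^r\sum_{|I|=r+1}D_I^2\prod_{i\in I}\frac{a_i}{b_i}\prod_{j\in J}a_jb_j^3,
\end{equation}
respectively. In the first case we used $\sgn(I)\sgn(J)=(-1)^r$.

To express the resulting integrals, we introduce for $m\in\mathbb Z$ and $\kappa\in\mathbb C$ the series
\begin{multline}\label{td}
\tau_m(\al,\be,\ga)=\sum_{\substack{p,r\geq0\\p-r=m}}\frac{\kappa^rt^{p(p+\al+\be)}}{p!\,r!}\int_{[0,1]^{p+r}}D(x;y)^2\prod_{i=1}^px_i^\al(1-x_i)^\be(1-tx_i)^\ga\,dx_i\\
\times\prod_{j=1}^ry_j^{\al+\be+\ga+2m}(1-y_j)^{-\ga}(1-ty_j)^{-\be}\,dy_j.
\end{multline}
We call the parameters \emph{admissible} if $\al$, $\be$, $-\ga$ and $\al+\be+\ga+2m$ have real parts greater than $-1$. By \eqref{cd} and Hadamard's inequality, $|t^{p^2}D^2|\leq c^{r+1}r^r$, locally u\-ni\-form\-ly for $0<|t|<1$. Indeed, the $|m|$ surplus variables only affect the constant $c$. Hence, $\tau_m$ is holomorphic for admissible parameters, all $\kappa$, and $t$ near $(0,1)$.

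For even functions $g$, the substitution $x=\sn^2u$ gives
$$\int_{-K}^Kg\,du=\int_0^1\frac{g\,dx}{ab},\qquad a=\sqrt x,\quad b=\sqrt{(1-x)(1-tx)},$$
and on $(0,K)$ we have $w=k^Nx^{S/2}(1-x)^{L/2}(1-tx)^{-L/2}$. We insert \eqref{ev} and \eqref{od} into \eqref{le} and \eqref{ct}. All $\binom nr$ sets $I$ contribute equally. The total power of $k$ is $t^{r(r+N)}$ for $n=2r$, and $t^{(r+1)(r+N)-N/2}$ for $n=2r+1$. Reading off the exponents, we obtain the following formulas.

\begin{proposition}\label{cp}
Let $\kappa=(-1)^{M+N}\la^2/\pi^2$. If $M+N$ is even, then
\begin{align*}
C^-(M,N)&=(1-t)^{1/4}\,\tau_0\left(\tfrac{S+1}2,\tfrac{L-1}2,-\tfrac{L+1}2\right),\\
C^+(M,N)&=\frac1\pi\,t^{-N/2}(1-t)^{1/4}\,\tau_1\left(\tfrac{S-1}2,\tfrac{L-1}2,-\tfrac{L+1}2\right).
\end{align*}
If $M+N$ is odd, then
\begin{align*}
C^-(M,N)&=(1-t)^{1/4}\,\tau_0\left(\tfrac S2,\tfrac L2,-\tfrac L2\right),\\
\widetilde C(M,N)&=\frac L\pi\,t^{-N/2}(1-t)^{3/4}\,\tau_1\left(\tfrac S2,\tfrac{L-2}2,-\tfrac{L+2}2\right).
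\end{align*}
\end{proposition}

In all four cases the parameters are admissible. The first term of \eqref{td} dominates as $t\rightarrow0$, so none of these functions vanishes identically.

\section{Tau functions and Painlev\'e VI}

\subsection{A Fuchsian system}\label{fss}

Fix $m\geq0$. In this subsection, $\al$, $\be$, $-\ga$ and $\al+\be+\ga$ are large positive numbers, $t$ lies in a compact subinterval of $(0,1)$, and $\kappa$ is so small that $\tau_m\neq0$.

Let $W(z)=|z|^\al|z-t|^\be|z-1|^\ga$ and
$$\tau_m[\phi]=\sum_{p-r=m}\frac{\kappa^r}{p!\,r!}\int_{(0,t)^p\times(1,\infty)^r}\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j}(x_i-y_j)^2}\prod_{i=1}^p(W\phi)(x_i)\,dx_i\prod_{j=1}^r\frac{dy_j}{(W\phi)(y_j)}.$$
Replacing $x_i$ by $tx_i$ and $y_j$ by $1/y_j$ shows that $\tau_m[1]=\tau_m$. We will take for $\phi$ products of at most two factors $\ell_z^{\pm1}$, where $\ell_z(x)=z-x$.

For $\operatorname{Im}z\geq0$, we bend $(0,t)$ into a circular arc and $(1,\infty)$ into a ray, both in the lower half-plane. For $\operatorname{Im}z\leq0$, we bend them upwards. On the new contours, $|z-x|\geq c\operatorname{dist}(x,\{0,t,1\})$, and $|z-x|\geq c|z|$ for large $z$. The Hadamard bound persists, up to a fixed power of $\prod_j|y_j|$. By dominated convergence, $\tau_m[\ell_z^{\pm1}]$ continues analytically across the two intervals from either side. Together with its first derivatives in $z$ and $t$, it has finite limits as $z\rightarrow0,t,1$. Moreover,
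\begin{equation}\label{as}
z^{\mp m}\tau_m[\ell_z^{\pm1}]\rightarrow\tau_m,\qquad z\rightarrow\infty,
\end{equation}
and we may apply $\partial_t$ or $z\partial_z$ to this relation. All this remains true with $m$ replaced by $m\pm1$, and with $W$ multiplied by $\ell_t^{\pm1}$ or $\ell_1^{\pm1}$.

Consider the matrix
$$\Phi(z)=\frac1{\tau_m}\begin{pmatrix}\tau_m[\ell_z]&\tau_{m+1}[1/\ell_z]\\\tau_{m-1}[\ell_z]&\tau_m[1/\ell_z]\end{pmatrix}.$$

\begin{lemma}\label{pl}
One has $\det\Phi=1$ and, for $v\in\{t,1\}$,
\begin{equation}\label{tp}
\Phi(v)^{-1}\Phi(z)=\frac1{\tau_m}\begin{pmatrix}\tau_m[\ell_z/\ell_v]&(v-z)\,\tau_{m+1}[1/(\ell_z\ell_v)]\\(v-z)\,\tau_{m-1}[\ell_z\ell_v]&\tau_m[\ell_v/\ell_z]\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
When a contour is moved across $z$, the squared Vandermonde factors prevent more than one variable from contributing a residue. It follows that $\tau_{j+1}[\phi/\ell_z]$ has the jump $-2\pi i(W\phi)(z)\tau_j[\phi\ell_z]$ across $(0,t)$. Likewise, $\tau_j[\phi\ell_z]$ has the jump $-2\pi i\kappa\,\tau_{j+1}[\phi/\ell_z]/(W\phi)(z)$ across $(1,\infty)$. Thus, the boundary values of $\Phi$ on the two intervals are related by
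\begin{equation}\label{j}
\Phi_+=\Phi_-\begin{pmatrix}1&-2\pi iW\\0&1\end{pmatrix},\qquad
\Phi_+=\Phi_-\begin{pmatrix}1&0\\-2\pi i\kappa/W&1\end{pmatrix}.
\end{equation}
Let $\Lambda=\operatorname{diag}(1,-1)$. By \eqref{as}, $\Phi(z)z^{-m\Lambda}$ tends to the identity at infinity. Liouville's theorem now gives $\det\Phi=1$.

The cases $\phi=\ell_v^{\pm1}$ show that the right-hand side of \eqref{tp} also satisfies \eqref{j}. Multiplied on the right by $\Phi(z)^{-1}$, it is therefore entire. The product is bounded, hence constant, and the constant is found by letting $z\rightarrow v$.
\end{proof}

In each half-plane, put $\Psi=\Phi\,\widehat W^{\Lambda/2}$, where $\widehat W=z^\al(z-t)^\be(z-1)^\ga$. By \eqref{j}, the jump matrices of $\Psi$ on the real axis are locally independent of $z$ and $t$. Hence,
\begin{equation}\label{ad}
\mathcal A=\partial_z\Psi\,\Psi^{-1}=\Phi\left(\Phi^{-1}\partial_z\Phi+\frac12\left(\frac\al z+\frac\be{z-t}+\frac\ga{z-1}\right)\Lambda\right)\Phi^{-1}
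\end{equation}
and $\partial_t\Psi\,\Psi^{-1}$ are single-valued. From their behaviour at $0$, $t$, $1$ and $\infty$, we conclude that
\begin{equation}\label{lp}
\mathcal A=\frac{A_0}z+\frac{A_t}{z-t}+\frac{A_1}{z-1},\qquad\partial_t\Psi\,\Psi^{-1}=-\frac{A_t}{z-t}.
\end{equation}
Here, $A_0$, $A_t$ and $A_1$ are $\al/2$, $\be/2$ and $\ga/2$ times the value of $\Phi\Lambda\Phi^{-1}$ at the respective point, and
\begin{equation}\label{ai}
A_0+A_t+A_1=\left(m+\frac{\al+\be+\ga}2\right)\Lambda.
\end{equation}

\subsection{The sigma form}

Let $\sigma_0=t(t-1)\partial_t\log\tau_m$, and let $X_0$, $Y_0$, $Z_0$ be formed from $\sigma_0$ as in \eqref{xyz}. We also write
$$Z_*=Z_0-m(m+\al+\be+\ga).$$

\begin{proposition}\label{sp}
Suppose that $m\geq0$, that the parameters are admissible and that $\tau_m\not\equiv0$. Then, for every $\kappa$,
\begin{equation}\label{sf}
\bigl(t(t-1)\sigma_0''\bigr)^2+4X_0(Y_0-\be\ga)Z_*=(\ga X_0+\al Y_0-\be Z_*)^2.
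\end{equation}
If in addition $\operatorname{Re}\be>0>\operatorname{Re}\ga$, then
\begin{equation}\label{to}
Y_0=-\be\ga(1-t)^2\,\frac{\tau_{m+1}(\al,\be-1,\ga-1)\,\tau_{m-1}(\al,\be+1,\ga+1)}{\tau_m(\al,\be,\ga)^2}.
\end{equation}
\end{proposition}

\begin{proof}
After clearing denominators, both identities are holomorphic in all variables. We may therefore work under the assumptions of \S\ref{fss}.

Since $W$ vanishes at $t$, differentiating $\tau_m[1]$ in $t$ just inserts the factor
$$\be\left(\sum_i\frac1{t-x_i}-\sum_j\frac1{t-y_j}\right).$$
By \eqref{tp} with $v=t$, it follows that $\partial_t\log\tau_m=\be(\Phi^{-1}\partial_z\Phi)_{11}\big|_{z=t}$. Write $p_{ij}=\tr(A_iA_j)$. Computing the residue of $\frac12\tr\mathcal A^2$ at $z=t$ from both \eqref{ad} and \eqref{lp}, we find that
$$\sigma_0=(t-1)\left(p_{0t}-\frac{\al\be}2\right)+t\left(p_{t1}-\frac{\be\ga}2\right).$$

Compatibility of \eqref{lp} gives the Schlesinger equations
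$$\frac{dA_0}{dt}=\frac{[A_t,A_0]}t,\qquad\frac{dA_1}{dt}=\frac{[A_t,A_1]}{t-1}.$$
With $T=\tr(A_0[A_t,A_1])$, these equations and \eqref{ai} imply that $p_{0t}'=-T/(t-1)$ and $p_{t1}'=T/t$. Consequently, $t(t-1)\sigma_0''=-T$ and
\begin{equation}\label{pij}
p_{0t}=\frac{\al\be}2+X_0,\qquad p_{t1}=\frac{\be\ga}2-Y_0,\qquad p_{01}=\frac{\al\ga}2-Z_*.
\end{equation}
For the last relation we took the trace of the square of \eqref{ai}.

Following \cite{gil}, we use that $T^2=-2\det(p_{ij})$ for any three traceless $2\times2$ matrices. In our case, this reads
$$T^2+4p_{0t}p_{t1}p_{01}+\frac{\al^2\be^2\ga^2}4=\al^2p_{t1}^2+\be^2p_{01}^2+\ga^2p_{0t}^2.$$
Inserting \eqref{pij} gives \eqref{sf}.

Finally, let $U=\Phi(1)^{-1}\Phi(t)$. Then,
$$p_{t1}=\frac{\be\ga}4\tr(\Lambda U\Lambda U^{-1})=\frac{\be\ga}2+\be\ga\,U_{12}U_{21}.$$
Since $\ell_t\ell_1$ is positive on both intervals, \eqref{to} follows from \eqref{tp} and \eqref{pij}.
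\end{proof}

\subsection{The equations of Boukraa, Maillard and McCoy}

In each case of Proposition~\ref{cp},
\begin{equation}\label{bg}
\be=\frac{L-\ep}2,\qquad\ga=-\frac{L+\ep}2,
\end{equation}
where $\ep=1$ if $M+N$ is even, $\ep=0$ for $C^-$ with $M+N$ odd, and $\ep=2$ for $\widetilde C$.

For $C^-$, we have $\sigma_0=\sigma$, $\al+\be=N$ and $\al+\ga=M$. Thus, \eqref{sf} becomes
$$\bigl(t(t-1)\sigma''\bigr)^2+4XYZ+(L^2-\ep^2)XZ=(MX-NZ)^2.$$
This simplifies to $\mathcal L=\ep^2XZ$, which is \eqref{b0} and \eqref{b1}.

For $C^+$ and $\widetilde C$, we have $m=1$, $\al=(S+\ep-2)/2$ and
$$\sigma_0=\sigma+\frac{2N-1}4(t-1)-\frac{\ep-1}2\,t.$$
It follows that
$$X_0=X+\frac{2N-1}4,\qquad Y_0=Y+\frac{\ep-1}2,\qquad Z_*=Z-\frac{2M-1}4,$$
so \eqref{sf} takes the form
\begin{multline*}
\bigl(t(t-1)\sigma''\bigr)^2+\left(X+\frac{2N-1}4\right)\bigl(4Y+L^2-\ep^2+2\ep-2\bigr)\left(Z-\frac{2M-1}4\right)\\
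=\left((M-1)X-(N-1)Z-\frac{L^2+S-\ep}4\right)^2.
\end{multline*}
Expanding and using $Y=X-Z$, we get \eqref{b2} for $\ep=1$ and \eqref{b3} for $\ep=2$. This proves our main result.

\begin{theorem}\label{mt}
Let $\nu=-k$ and $0\leq M\leq N$. For every $\la\in\mathbb C$, the $\la$-extended correlations $C^-(M,N)$, $C^+(M,N)$ and $\widetilde C(M,N)$ satisfy the equations \eqref{b}. In particular, taking $\la=1$, so do the correlations of the Ising model.
\end{theorem}

\section{Factorization of the correlations}\label{fs}

\subsection{A family of Fredholm determinants}

For $\al,\be>-1$, let $H$ be the operator on $(0,k)$ with kernel $1/(1-xy)$ with respect to the measure
$$d\mu(x)=\frac1\pi\,x^\al\left(\frac{k-x}{1-kx}\right)^\be dx,$$
and let
$$F(\la)=F(\al,\be;k,\la)=\det(1+\la H).$$
We put $N=\al+\be$ and $M=\al-\be$, which need not be integers, and also write $F=F_{M,N}$.

\begin{lemma}\label{fl}
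Let $\kappa=-\la^2/\pi^2$. Then,
\begin{subequations}
\begin{equation}\label{f1}
F(\la)F(-\la)=\tau_0(\al,\be,-\be).
\end{equation}
If $\be>0$, then also
\begin{equation}\label{f2}
F(-\la)\partial_kF(\la)-F(\la)\partial_kF(-\la)=\frac{2\la\be}\pi\,t^{-N/2}\,\tau_1(\al,\be-1,-\be-1).
\end{equation}
\end{subequations}
\end{lemma}

\begin{proof}
To get \eqref{f1}, apply \eqref{an} to $T=-\la^2H^2$, rescale all variables by $k$ and use \eqref{cd}.

For \eqref{f2}, we may assume by analyticity that $\be$ is large and $\la$ small. Let $g(x)=1/(k-x)$, $h(x)=1/(1-kx)$ and $f(x)=(1-x^2)g(x)h(x)$. The density of $\mu$ has logarithmic $k$-derivative $\be f$, and one checks that
$$\frac{f(x)+f(y)}{1-xy}=g(x)h(y)+h(x)g(y).$$
Hence, $\partial_k\tr H^n=n\be\langle g,H^{n-1}h\rangle$, where the inner product is that of $L^2(\mu)$. The left-hand side of \eqref{f2} therefore equals
$$2\la\be\det(1-\la^2H^2)\,\bigl\langle g,(1-\la^2H^2)^{-1}h\bigr\rangle.$$
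This is $2\la\be$ times the coefficient of $s$ in $\det(1-\la^2H^2+s\,h\otimes g)$. We compute it from \eqref{an}, adding one point of mass $s$ to $\mu_2$ and absorbing the pole of $g$ in $\mu_1$. The coefficient is
$$\sum_{r=0}^\infty\frac{(-\la^2)^r}{(r+1)!\,r!}\int\det\left(g(x_i),\frac1{1-x_iy_j}\right)\det\left(h(x_i),\frac1{1-x_iy_j}\right)\prod_{i=1}^{r+1}d\mu(x_i)\prod_{j=1}^rd\mu(y_j).$$
Both determinants are of Cauchy type, with extra variable $y_0=1/k$ and $y_0=k$, respectively. Their product is
$$\frac{\Delta(x)^2\Delta(y)^2}{\prod_{i,j}(1-x_iy_j)^2}\,\frac{\prod_j(k-y_j)(1-ky_j)}{\prod_i(k-x_i)(1-kx_i)}.$$
Rescaling by $k$ completes the proof.
\end{proof}

When $M+N$ is odd, Lemma~\ref{fl} can be combined directly with Proposition~\ref{cp}. When $M+N$ is even, we return to \eqref{fd}. Since $w$ is even, $\mathcal K$ preserves parity. By \eqref{da}, its even and odd parts have the same determinants as the kernel $1/(1-t\sn^2u\sn^2v)$, taken with respect to
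$$\frac1\pi\,w(u)\dn^2u\,du\qquad\text{and}\qquad\frac t\pi\,w(u)\sn^2u\cn^2u\,du.$$
In the variable $x=k\sn^2u$, these are the measures $\mu$ belonging to $F_{M,N-1}$ and $F_{M,N+1}$. Altogether, we have shown the following.

\begin{theorem}\label{ft}
Let $\nu=-k$ and $0\leq M\leq N$. If $M+N$ is odd, then
\begin{align*}
C^-(M,N)&=(1-t)^{1/4}F_{M,N}(\la)F_{M,N}(-\la),\\
\la\widetilde C(M,N)&=(1-t)^{3/4}\bigl(F_{M,N}(-\la)\,\partial_kF_{M,N}(\la)-F_{M,N}(\la)\,\partial_kF_{M,N}(-\la)\bigr).
\end{align*}
If $M+N$ is even, then
$$C^-(M,N)\pm\la C^+(M,N)=(1-t)^{1/4}F_{M,N-1}(\pm\la)F_{M,N+1}(\pm\la).$$
\end{theorem}

\subsection{Painlev\'e VI for the factors}

As predicted in \cite{bcmm}, the factors satisfy Painlev\'e~VI after a Landen transformation.

\begin{theorem}\label{fpt}
For $\al,\be>-1$ and $\la\in\mathbb C$, let
$$\xi=\frac{k+k^{-1}}2,\qquad\eta=(\xi^2-1)\frac d{d\xi}\log F_{M,N}(\la)-\frac{M^2k+N^2k^{-1}}8.$$
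Then, with primes denoting derivatives in $\xi$,
\begin{equation}\label{fe}
\bigl((\xi^2-1)\eta''\bigr)^2+4\eta'(\eta-\xi\eta')^2=(4\eta'+1)\left(\eta'+\frac{M^2}4\right)\left(\eta'+\frac{N^2}4\right).
\end{equation}
\end{theorem}

In terms of $s=(1+\xi)/2$ and $h=\eta/2$, the equation \eqref{fe} is Okamoto's sigma form \cite{o},
\begin{equation}\label{ok}
h'\bigl(s(s-1)h''\bigr)^2+\bigl(h'(2h-(2s-1)h')+n_1n_2n_3n_4\bigr)^2=\prod_{j=1}^4(h'+n_j^2),
\end{equation}
with $(n_1,n_2,n_3,n_4)=(0,\frac12,\frac M2,\frac N2)$.

\begin{proof}
By analyticity, we may assume that $\al,\be>0$ and $\la\neq0$. Let $\sigma$, $X$, $Y$, $Z$ be formed from $\tau_0(\al,\be,-\be)$ as in Proposition~\ref{sp}, so that \eqref{b0} holds. Put
$$q=\frac{t-1}2\,\partial_k\log\frac{F(\la)}{F(-\la)}.$$
Interchanging $x$ and $y$ in \eqref{td} gives
$$\tau_{-1}(\al,\be+1,1-\be)=\kappa\,t^{-N}\tau_1(\al,\be-1,-\be-1).$$
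By \eqref{to} and Lemma~\ref{fl}, it follows that $Y=-q^2$.

Let a dot denote $k\,d/dk$, and write $e=\dot\xi=(k-k^{-1})/2$, so that $\dot e=\xi$ and $e^2=\xi^2-1$. As $k\rightarrow0$, $q$ behaves as a non-zero multiple of $k^N$, so we may divide by $q$ and $\dot q$. Since $t(t-1)\,d^2\sigma/dt^2=\dot Y/2=-q\dot q$, the equation \eqref{b0} says that
$$\dot q^2=4XZ-M^2X+N^2Z.$$
For $U=4X+N^2$ and $V=4Z-M^2$, we then have
$$UV=4\dot q^2-M^2N^2,\qquad V-U=4q^2-M^2-N^2,\qquad\dot U=t\dot V=-\frac{4kq\dot q}e.$$
In terms of $G_\pm=(kV\pm U/k)/8$, these relations give
\begin{gather}
\label{g1}G_+^2-\frac{\dot q^2}4=G_-^2-\frac{M^2N^2}{16},\qquad2\xi G_--2eG_+=q^2-\frac{M^2+N^2}4,\\
\label{g2}\dot G_-=G_+,\qquad\dot G_+=G_--\frac{q\dot q}e,\qquad\ddot q=-\frac{4qG_+}e.
\end{gather}

Since $\sigma=tZ-X$, we have $\eta=G_-+q/2$. Let $y=\eta'$ and $g=G_--\xi y$. By \eqref{g2},
$$ey=G_++\frac{\dot q}2,\qquad(\xi^2-1)\eta''=g-2qy,\qquad\eta-\xi\eta'=g+\frac q2.$$
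The left-hand side of \eqref{fe} is thus $(4y+1)(g^2+yq^2)$. On the other hand, the first member of \eqref{g1} equals $2eG_+y-e^2y^2$. Eliminating $G_+$ between the two equations \eqref{g1} gives
$$g^2+yq^2=\left(y+\frac{M^2}4\right)\left(y+\frac{N^2}4\right),$$
as required.
\end{proof}

\subsection{Row correlations}

When $M=0$, that is, $\al=\be=N/2$, there is one more symmetry. Write $k=2c/(1+c^2)$ with $0<c<1$, and substitute $x=(z+c)/(1+cz)$. This leaves the forms $\det(1/(1-x_ix_j))\prod_idx_i$ unchanged, maps $(0,k)$ to $(-c,c)$ and gives
$$\frac{x(k-x)}{1-kx}=\frac{c^2-z^2}{1-c^2z^2}.$$
We separate even and odd functions of $z$, using
$$\frac1{1-z_1z_2}=\frac1{1-z_1^2z_2^2}+\frac{z_1z_2}{1-z_1^2z_2^2},$$
and take $z^2$ as a new variable. The result is
$$F\left(\tfrac N2,\tfrac N2;k,\la\right)=F\left(-\tfrac12,\tfrac N2;c^2,\la\right)F\left(\tfrac12,\tfrac N2;c^2,\la\right).$$
For the modulus $c^2=(1-k')/(1+k')$, the variable $s$ in \eqref{ok} equals $1/t$. This explains the four factors observed in \cite{bmm,bcmm}.

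\begin{corollary}\label{ffc}
If $\nu=-k$ and $N$ is odd, then
$$C^-(0,N)=(1-t)^{1/4}\prod_{\ep_1,\ep_2=\pm1}F\left(\frac{\ep_1}2,\frac N2;\frac{1-k'}{1+k'},\ep_2\la\right).$$
Through Theorem~\ref{fpt}, each factor gives a solution of \eqref{ok} in the variable $s=1/t$, with the same parameters $(0,\frac12,\frac{N-1}4,\frac{N+1}4)$.
\end{corollary}

\section*{Appendix. Toeplitz determinants}
\setcounter{section}{1}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{equation}{0}
\setcounter{theorem}{0}

We finally let $\la=1$ and derive Toeplitz formulas for the correlations, as proposed in \cite{bmm}. With $\be$ and $\ga$ as in \eqref{bg}, put
$$\varphi_+=(1-kz)^{-\be},\qquad\varphi_-=(1-k/z)^\ga,\qquad\varphi=\varphi_+\varphi_-,\qquad g=\frac1h=\frac{\varphi_-}{\varphi_+}.$$
Integer subscripts will denote Laurent coefficients on the unit circle. The identity of Geronimo--Case and Borodin--Okounkov \cite{bo,gc} states that
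\begin{equation}\label{bo}
\det_{0\leq i,j<N}(\varphi_{i-j})=(1-t)^{\be\ga}\det_{i,j\geq N}(\delta_{ij}-Q_{ij}),\qquad Q_{ij}=\sum_{l=1}^\infty g_{i+l}h_{-j-l}.
\end{equation}

We also need a shifted version, cf.\ \cite{bw}. Let $R$ be the matrix $(\delta_{ij}-Q_{ij})_{i,j\geq N}$ with its first column replaced by $(g_i)_{i\geq N}$. We claim that
\begin{equation}\label{bs}
\det_{0\leq i,j<N}(\varphi_{i-j+1})=(-1)^N(1-t)^{\be\ga}\det R.
\end{equation}
To see this, write $T(f)=(f_{i-j})_{i,j\geq0}$, so that
$$1-Q=T(g)T(h),\qquad(1-Q)^{-1}T(\varphi_-)=T(1/\varphi_+)T(\varphi).$$
For small $k$, there is a vector $f$ supported on $\{0,\dots,N\}$ such that $T(\varphi)f$ agrees with the basis vector $e_0$ on this set. It follows that $T(\varphi_-)f=(g_i)_{i\geq0}-(1-Q)v$, with $v$ supported on indices greater than $N$. In the rows $i\geq N$, the left-hand side is $f_Ne_N$. Hence, $\det R=f_N\det_{i,j>N}(\delta_{ij}-Q_{ij})$. Computing $f_N$ by Cramer's rule and using \eqref{bo} with $N$ replaced by $N+1$ gives \eqref{bs}, which extends to all $k$ by analyticity.

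By the binomial theorem and the beta integral,
$$g_{N+1+n}=\int_0^1(kx)^n\,d\mu_1(x),\qquad h_{-N-1-n}=\int_0^1(ky)^n\,d\mu_2(y),$$
for $n\geq-1$ and $n\geq0$, respectively, where
\begin{align*}
d\mu_1&=-\frac{\sin\pi\be}\pi\,k^{N+1}x^{N-\be}(1-x)^\be(1-tx)^\ga\,dx,\\
d\mu_2&=\frac{\sin\pi\ga}\pi\,k^{N+1}y^{N+\ga}(1-y)^{-\ga}(1-ty)^{-\be}\,dy.
\end{align*}
Thus,
$$Q_{N+i,N+j}=\iint\frac{(kx)^i(ky)^j}{1-txy}\,d\mu_1(x)\,d\mu_2(y).$$
We expand the infinite determinants in principal minors, apply Andr\'eief's identity and sum the minors by the Cauchy--Binet formula. The term of degree $r$ in $Q$ is then $(-1)^r/r!^2$ times the integral of $t^{r(r-1)}D^2$ in the case of \eqref{bo}. In the case of \eqref{bs}, it is $(-1)^r/((r+1)!\,r!)$ times the integral of
$$\det\left(\frac1{kx_i},\frac1{1-tx_iy_j}\right)\det\left(1,\frac{tx_iy_j}{1-tx_iy_j}\right)=\frac{t^{r^2}}k\,D(x;y)^2\,\frac{y_1\dotsm y_r}{x_1\dotsm x_{r+1}}.$$
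The two determinants are therefore
$$\tau_0(N-\be,\be,\ga)\qquad\text{and}\qquad-\frac{\sin\pi\be}\pi\,t^{-N/2}\,\tau_1(N-1-\be,\be,\ga),$$
with $\kappa=\sin\pi\be\sin\pi\ga/\pi^2=(-1)^{M+N}/\pi^2$. These are the series of Proposition~\ref{cp} at $\la=1$.

\begin{corollary}
Let $\varphi^{(\ep)}=(1-kz)^{(\ep-L)/2}(1-k/z)^{-(\ep+L)/2}$. At $\nu=-k$, the Ising correlations with $M+N$ even are
\begin{align*}
C^-(M,N)&=(1-t)^{L^2/4}\det_{0\leq i,j<N}\bigl(\varphi^{(1)}_{i-j}\bigr),\\
C^+(M,N)&=(-1)^{S/2}(1-t)^{L^2/4}\det_{0\leq i,j<N}\bigl(\varphi^{(1)}_{i-j+1}\bigr),
\end{align*}
and those with $M+N$ odd are
\begin{align*}
C^-(M,N)&=(1-t)^{(L^2+1)/4}\det_{0\leq i,j<N}\bigl(\varphi^{(0)}_{i-j}\bigr),\\
\widetilde C(M,N)&=(-1)^{(S+1)/2}L\,(1-t)^{(L^2-1)/4}\det_{0\leq i,j<N}\bigl(\varphi^{(2)}_{i-j+1}\bigr).
\end{align*}
\end{corollary}

For instance, if $\tilde K$ and $\tilde E$ denote $2/\pi$ times the complete elliptic integrals, then
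$$C^-(0,1)=k'\tilde K,\qquad\widetilde C(0,1)=\frac{\tilde K-\tilde E}k,\qquad C^-(1,2)=k'\left(\tilde K^2-\frac{(\tilde K-\tilde E)^2}{k^2}\right).$$
These agree with the values computed by other means in \cite[\S2]{bmm}.

\end{document}
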